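# EFX, Pareto optimality and groupwise maximin shares with two marginal values

Claude

*Autonomous unpublished manuscript*

## Abstract

We divide indivisible goods among agents with submodular valuations in which each agent's marginal values are one of two positive numbers. The two numbers may depend on the agent. We prove that an allocation that is both EFX and Pareto optimal always exists and can be found in polynomial time. The additive special case settles an open problem of Jin and Tao.

When each agent's smaller value divides her larger value, the same allocation gives every agent her exact groupwise maximin share. This answers a question of Cousins, Viswanathan and Zick. For matroid rank valuations we obtain a complete allocation that is EFX, groupwise maximin fair and welfare-maximizing, which answers a question of Barman and Verma.

The proof turns the *available goods* of Hosseini, Mammadov and Wąs into a rule for setting prices.

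## 1. Introduction

There are $n$ agents and a set $M$ of $m\ge1$ goods. An *allocation* $A=(A_1,\dots,A_n)$ is a partition of **all** of $M$. We use three standard notions.

- $A$ is *envy-free up to any good* (EFX) if $v_i(A_i)\ge v_i(A_j\setminus\{g\})$ for all $i,j$ and all $g\in A_j$. The weaker notion EF1 asks this only for some $g$ in each nonempty $A_j$.
- $A$ is *Pareto optimal* (PO) if no allocation is at least as good for every agent and better for one.
- Let $\mu_i(S,k)$ be the maximum, over partitions of $S$ into $k$ parts, of $i$'s value for the worst part. Write $A_G=\bigcup_{j\in G}A_j$. Then $A$ is *groupwise maximin share fair* (GMMS) [4] if $v_i(A_i)\ge\mu_i(A_G,|G|)$ for every group $G$ and every $i\in G$. Taking $G$ to be all agents gives MMS, and taking $|G|=2$ gives PMMS.

A valuation $v_i$ is *bivalued submodular* if it is submodular, $v_i(\emptyset)=0$, and every marginal value lies in $\{a_i,b_i\}$, where $a_i>b_i\ge0$. Equivalently,
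$$v_i(X)=b_i|X|+(a_i-b_i)\rho_i(X),$$
where $\rho_i$ is the rank function of a matroid $\mathcal M_i$ on $M$. Additive instances of this kind are called *personalized bivalued*. Our algorithms receive rational $a_i,b_i$ and value oracles. The existence statements hold for real $a_i,b_i$.

### New results

**Theorem 1.** *Suppose all valuations are bivalued submodular with $a_i>b_i>0$. One can compute in polynomial time an allocation $A$ such that:*

1. *$A$ is EFX;*
2. *$A$ is PO;*
3. *$v_i(A_i)>\mu_i(A_G,|G|)-b_i$ for every group $G$ and every $i\in G$.*

*In particular, if every ratio $a_i/b_i$ is an integer, then $A$ is EFX, PO and GMMS.*

**Theorem 2.** *Suppose all valuations are matroid rank functions. One can compute in polynomial time an allocation that is EFX and GMMS and maximizes $\sum_i v_i(A_i)$.*

The two hypotheses cannot be mixed: if $b_1=0<b_2$, then EFX and PO can be incompatible (Section 6).

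### Best previous results

**Additive valuations.** When all agents share the same two values, EFX and PO are compatible [2], and such an allocation can be found in polynomial time [14, 18]. They are also compatible for two types of positively valued goods [12], which is a special case of the setting of Theorem 1.

For personalized values, Jin and Tao [17] and Byrka, Malinka and Ponitka [10] proved that EFX allocations exist. Jin and Tao asked whether an EFX and PO allocation always exists and can be computed in polynomial time. He and Tao [15] list the existence question as open. The best guarantee we know alongside PO is $2/3$-EFX with $2/3$-GMMS, due to Lin, Wu and Zhou [19]. For integer ratios, MMS allocations [13] and PMMS allocations [10] were separately known to exist.

Theorem 1 answers both parts of Jin and Tao's question. For integer ratios it also raises the GMMS guarantee from $2/3$ to $1$.

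**Bivalued submodular valuations.** Cousins, Viswanathan and Zick [11] studied the case of a common integer ratio. They showed that maximum Nash welfare gives $2/5$ of the maximin share, and that neither it nor leximin need be EF1. They asked whether MMS allocations exist. Theorem 1 answers yes, even for personalized integer ratios. We know of no earlier proof that EFX allocations exist for this class, even without PO.

**Matroid rank valuations.** If goods may be left unallocated, maximum welfare is compatible with EF1 [7], with EFX and $1/2$-MMS together [3], and with PMMS [6]. For complete allocations, three separate guarantees were known:

- MMS with maximum welfare [6];
- EFX with no efficiency guarantee [8];
- EF1 with PO [20].

Barman and Verma [6] asked whether their PMMS result holds for complete allocations. Theorem 2 provides all of these guarantees in one complete allocation.

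**Larger classes.** For general submodular valuations, EFX allocations need not exist [1], and even EF1 can conflict with PO [20]. For additive valuations, EFX and PO can conflict with values $\{0,1,2\}$ [22] or with five positive values [21].

### Method

Hosseini, Mammadov and Wąs [16] study weakly lexicographic preferences. They call a good *available* if an alternating path of exchanges can release it without hurting anyone. Their agents pick available goods, and fairness is proved by reasoning about the whole set of available goods.

We use availability to set prices. All agents receive the same budget $B$, and a price clock rises from $1$. As budgets begin to bind, more goods become available. Each good is priced at the first moment this happens. Agents spend what remains of their budgets on spare goods of price $1$.

The main step is to choose $B$ so that supply equals demand exactly. Every bundle then costs between $B-1$ and $B$, and every good costs at least $1$. This is what yields EFX.

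Deriving fairness from nearly equal spending follows Budish [9] and Barman, Krishnamurthy and Vaish [5]. Matroid exchange paths go back to Edmonds (see [23]) and are used for fair division in [6, 7, 11].

## 2. Preliminaries

### Normalization

For Theorem 1, divide $v_i$ by $b_i$ and put $r_i=a_i/b_i>1$. Then
$$v_i(X)=r_i\rho_i(X)+\bigl(|X|-\rho_i(X)\bigr).$$

Conclusions 1–3 depend only on the signs of $v_i(X)-v_i(Y)-\delta$ for $\delta\in\{0,1\}$. These signs depend only on how $r_i$ compares with the fractions $x/y$ for integers $1\le x,y\le m+1$.

If $r_i>m+1$, replace it by $m+2$. If it lies strictly between two consecutive such fractions $x/y$ and $x'/y'$, replace it by $(x+x')/(y+y')$. We may therefore assume that each $r_i>1$ is rational, with numerator and denominator at most
$$H=2m+2.$$

### Packings and available goods

Let $\mathcal N_1,\dots,\mathcal N_n$ be matroids on a set $R$, with rank functions $f_i$. A *packing* is a tuple $J$ of disjoint sets, with $J_i$ independent in $\mathcal N_i$. Its *size vector* is $(|J_i|)_i$. It is *maximum* if $\sum_i|J_i|$ is as large as possible.

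We use the matroid union theorem and its algorithm [23, Chapter 42] in the following form.

- The sets covered by packings are the independent sets of a matroid with rank function
$$f(S)=\min_{X\subseteq S}\Bigl(|S\setminus X|+\sum_i f_i(X)\Bigr).\tag{1}$$
- If a packing is not maximum, one can find in polynomial time an alternating path that increases one $|J_i|$ by one and preserves all other sizes.

Call $g\in R$ **available** if some maximum packing avoids it, that is, if $f(R\setminus\{g\})=f(R)$.

**Lemma 3.**

(a) *Let $E$ be the set of available elements. Every maximum packing $J$ covers $R\setminus E$ and satisfies $|J_i\cap E|=f_i(E)$ for all $i$.*

(b) *Let $x,y$ be size vectors of packings with $\sum_i x_i<\sum_i y_i$. For some $i$ with $x_i<y_i$, increasing $x_i$ by one gives the size vector of a packing. This packing can be found in polynomial time.*

*Proof.* (a) The elements of $R\setminus E$ are the coloops of the union matroid. So $J$ covers them and has exactly $f(E)$ elements in $E$. Deleting coloops creates no new coloops, so $f(E\setminus\{g\})=f(E)$ for all $g\in E$.

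If a proper subset $X$ of $E$ attained the minimum in (1) for $S=E$, then any $g\in E\setminus X$ would have $f(E\setminus\{g\})<f(E)$. Hence $f(E)=\sum_i f_i(E)$. Since $|J_i\cap E|\le f_i(E)$ for each $i$, equality holds for each $i$.

(b) Truncate each $\mathcal N_i$ to rank at most $\max(x_i,y_i)$. The packing with size vector $x$ is not maximum for the truncated matroids, so we can augment it. ∎

## 3. A market with equal budgets

### Demanded sets

Fix a budget $B\ge1$ and prices $p\in[1,\infty)^M$, and write $p(X)=\sum_{g\in X}p_g$. Let $q_i(1)\le q_i(2)\le\cdots$ be the prices in a minimum-price basis of $\mathcal M_i$, with $q_i(t)=\infty$ for $t>\rho_i(M)$. Put
$$c_i(k)=q_i(1)+\dots+q_i(k).$$
By the greedy algorithm, $c_i(k)$ is the least price of an independent set of size $k$. Call an independent set $I$ *cheapest* if $p(I)=c_i(|I|)$.

Define
$$\ell_i=\#\{t\ge1: q_i(t)<r_i,\ c_i(t)<B\},\qquad h_i=\#\{t\ge1: q_i(t)\le r_i,\ c_i(t)\le B\}.$$
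Both index sets are initial segments. A set $I$ is **demanded** by $i$ if it is a cheapest independent set of $\mathcal M_i$ and $\ell_i\le|I|\le h_i$. A demanded set costs at most $B$, and each of its goods costs at most $r_i$.

Demand splits over price levels. For real $\lambda\ge1$, let
$$F_\lambda=\{g:p_g<\lambda\},\qquad E_\lambda=\{g:p_g=\lambda\},\qquad \mathcal M_i^\lambda=(\mathcal M_i/F_\lambda)|E_\lambda.$$
The greedy algorithm gives the following standard description.

> **(G)** A set $I$ is a cheapest independent set of size $k\le\rho_i(M)$ if and only if, for every $\lambda$, the set $I\cap E_\lambda$ is independent in $\mathcal M_i^\lambda$ and has size $\#\{t\le k:q_i(t)=\lambda\}$. If such an $I$ contains a good of price at least $\lambda$, then $I\cap F_\lambda$ is a minimum-price basis of $F_\lambda$.

Let $\ell_i^\lambda=\#\{t\le\ell_i:q_i(t)=\lambda\}$ and $h_i^\lambda=\#\{t\le h_i:q_i(t)=\lambda\}$.

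**Lemma 4.** *A set $I$ is demanded by $i$ if and only if, for every $\lambda$, the set $I\cap E_\lambda$ is independent in $\mathcal M_i^\lambda$ and $\ell_i^\lambda\le|I\cap E_\lambda|\le h_i^\lambda$.*

*Proof.* If $\ell_i<t<h_i$, then $c_i(t)<c_i(h_i)\le B$, and so $r_i\le q_i(t)\le q_i(h_i)\le r_i$. Thus all indices $t$ with $\ell_i<t\le h_i$ have the same price. It follows that $\ell_i^\lambda\ne h_i^\lambda$ for at most one $\lambda$. Now apply (G). ∎

Let $\sigma_i$ be the least price of a basis of $F=F_\lambda$ in $\mathcal M_i$, and put
$$d_i^-=\#\{t\in[m]:\lambda<r_i,\ \sigma_i+t\lambda<B\},\qquad d_i^+=\#\{t\in[m]:\lambda\le r_i,\ \sigma_i+t\lambda\le B\}.$$
Directly from the definitions,
$$\ell_i^\lambda=\min(d_i^-,\operatorname{rk}\mathcal M_i^\lambda),\qquad h_i^\lambda=\min(d_i^+,\operatorname{rk}\mathcal M_i^\lambda).\tag{2}$$

The **residual market** at $(F,\lambda)$ consists of the matroids $\mathcal N_i$ on $M\setminus F$ obtained by truncating $\mathcal M_i/F$ to rank at most $d_i^-$. It depends only on $B$, $\lambda$, $F$ and the prices in $F$. By (2), its rank functions satisfy
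$$f_i(E_\lambda)=\ell_i^\lambda.\tag{3}$$

### Equilibria

An **equilibrium** is a triple $(B,p,I)$ such that:

- **(E1)** $I_1,\dots,I_n$ are disjoint, and each $I_i$ is demanded by $i$.
- **(E2)** Every good outside $\bigcup_i I_i$ has price $1$.
- **(E3)** For every good $g$, there are disjoint demanded sets $J_1,\dots,J_n$, one for each agent, that avoid $g$.

By (E1) and (E2), equilibrium prices lie in $[1,H]$. Condition (E3) will make them unique.

**Lemma 5.** *For every rational $B\ge1$, an equilibrium with budget $B$ can be computed in polynomial time.*

*Proof.* Start with $F=\emptyset$ and $\lambda=1$, and repeat the following round.

1. Let $E$ be the set of available goods in the residual market at $(F,\lambda)$. Give these goods price $\lambda$ and add them to $F$.
2. If $F=M$, stop. Otherwise recompute the $\sigma_i$. Raise $\lambda$ to the smallest strictly larger number among the $r_i$ and the $(B-\sigma_i)/t$, for $i\in[n]$ and $t\in[m]$.

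We claim that step 2 is well defined, and that every round after the first starts with the following property.

> $(*)$ The set $M\setminus F$ can be partitioned into sets $K_i$, with $K_i$ independent in $\mathcal M_i/F$ and $|K_i|\le d_i^+$.

Consider a round that starts at $(F,\lambda)$ and does not stop. Take a maximum packing $J$ of its residual market, and put $K_i=J_i\setminus E$. By Lemma 3(a), these sets partition the nonempty set $M\setminus(F\cup E)$.

Suppose $K_i\ne\emptyset$. Then $f_i(E)=|J_i\cap E|<d_i^-$, so $J_i\cap E$ is a basis of $E$ in $\mathcal M_i/F$. Therefore $K_i$ is independent in $\mathcal M_i/(F\cup E)$, and the recomputed value of $\sigma_i$ is $\sigma_i'=\sigma_i+\lambda|J_i\cap E|$. Since $1\le|J_i|\le d_i^-$,
$$\lambda<r_i\qquad\text{and}\qquad\sigma_i'+\lambda|K_i|<B.$$
So $r_i$ and $(B-\sigma_i')/|K_i|$ are both candidates in step 2. The next clock value exists and is at most both of them. This proves $(*)$ for the next round.

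The set $F$ changes at most $m$ times. While it is unchanged, the clock moves through a fixed list of at most $n(m+1)$ numbers. Each nonempty price level multiplies a common denominator of $B$ and the prices by at most $H$. Hence the procedure runs in polynomial time.

For the final prices, the round with clock value $\lambda$ starts with $F=F_\lambda$ and has $E=E_\lambda$. Let $g\in E_\lambda$. Take a maximum packing of that round that avoids $g$, and restrict it to $E_\lambda$. By Lemma 3(a) and (3), this gives a packing for $(\mathcal M_i^\lambda)_i$ that has size vector $\ell^\lambda$ and avoids $g$. Combining such packings over all levels proves (E3), by Lemma 4.

It remains to construct $I$. At level $1$, take a packing with size vector $\ell^1$. At a level $\lambda>1$, restrict the partition in $(*)$ to $E_\lambda$. By (2), this is a packing that covers $E_\lambda$ and has size vector $y\le h^\lambda$. Start from $\ell^\lambda$ and apply Lemma 3(b) repeatedly with this $y$. We obtain a packing that covers $E_\lambda$ and has size vector between $\ell^\lambda$ and $h^\lambda$. By Lemma 4, the union over all levels satisfies (E1) and (E2). ∎

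**Lemma 6.** *In every equilibrium and for every $\lambda\ge1$, the set $E_\lambda$ is exactly the set of available goods in the residual market at $(F_\lambda,\lambda)$. Consequently, equilibria with the same budget have the same prices.*

*Proof.* Write $F=F_\lambda$, $E=E_\lambda$ and $R=M\setminus F$. We construct a packing $K$ of the residual market.

Suppose $I_i$ contains a good of price greater than $\lambda$. Put $K_i=I_i\setminus F$. By (G), $I_i\cap F$ is a basis of $F$ of price $\sigma_i$, and $I_i\cap E$ is a basis of $\mathcal M_i^\lambda$. Also,
$$\lambda<r_i\qquad\text{and}\qquad\sigma_i+\lambda|K_i|<p(I_i)\le B.$$
Thus $K_i$ is independent in $\mathcal N_i$, and $|K_i\cap E|=f_i(E)$.

For every other agent, let $K_i$ be a subset of $I_i\cap E$ of size $\ell_i^\lambda=f_i(E)$.

By (E2), $K$ covers $R\setminus E$. Its total size is therefore $|R\setminus E|+\sum_i f_i(E)$. No packing has more than $\sum_i f_i(E)$ elements in $E$. So $K$ is maximum, and every maximum packing covers $R\setminus E$. Thus no good outside $E$ is available.

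Now let $g\in E$. Condition (E3), Lemma 4 and (3) give
$$f(E\setminus\{g\})\ge\sum_i f_i(E)\ge f(E).$$
So $E\setminus\{g\}$ spans $g$ in the union matroid, and $g$ is available.

Finally, suppose two equilibria with the same budget have different prices. Take the least $\lambda$ at which their sets $E_\lambda$ differ. They have the same residual market at $\lambda$, which contradicts the first statement. ∎

## 4. Making supply equal demand

For $z\ge0$, let $\gamma(z)=\max(0,\lceil z\rceil-1)$. Then
$$\gamma(z)\le z\le\gamma(z)+1,\qquad\text{and}\qquad\gamma(z)<z\ \text{ if }z>0.\tag{4}$$
In an equilibrium, define the **spare demand** of agent $i$ and the **total demand** by
$$s_i=\gamma\bigl(B-p(I_i)\bigr),\qquad D=\sum_i\bigl(|I_i|+s_i\bigr).$$
If $D=m$, the goods outside $\bigcup_i I_i$ are exactly enough to give each agent $i$ a further $s_i$ goods.

Total demand may jump as $B$ changes. The next two lemmas fill in the jumps.

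**Lemma 7.** *Suppose we are given two equilibria with the same budget, one with total demand at most $m$ and one with total demand at least $m$. Then we can find an equilibrium with total demand exactly $m$ in polynomial time.*

*Proof.* The prices agree by Lemma 6. We transform the size vectors of the first equilibrium into those of the second, one level at a time. Let $x\ne y$ be the current and target size vectors at level $\lambda$.

- If $\sum_i x_i<\sum_i y_i$, increase a coordinate with $x_i<y_i$, using Lemma 3(b).
- If $\sum_i x_i>\sum_i y_i$, decrease a coordinate with $x_j>y_j$ by deleting a good.
- If the sums are equal, make such a decrease and then such an increase, and count the two as one step.

For $\lambda>1$, both sums equal $|E_\lambda|$. So only the third kind of step occurs, and $E_\lambda$ stays covered. Every coordinate stays between its initial and target values. By Lemma 4, each step therefore produces an equilibrium. There are at most $2m$ steps in all. At the end, total demand equals that of the second equilibrium, because it depends only on the size vectors.

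It remains to show that each step changes $D$ by at most one. For $z\ge\lambda$,
$$\gamma(z)-\gamma(z-\lambda)\in\{\lceil\lambda\rceil-1,\ \lceil\lambda\rceil\}.$$
This is immediate for $z=\lambda$. For $z>\lambda$ it follows from $\lceil\alpha\rceil+\lceil\beta\rceil-1\le\lceil\alpha+\beta\rceil\le\lceil\alpha\rceil+\lceil\beta\rceil$.

Thus gaining one good of price $\lambda$ changes $|I_i|+s_i$ by $1-\lceil\lambda\rceil$ or $2-\lceil\lambda\rceil$. Losing one changes it by the negative of one of these numbers. A step of the third kind therefore changes $D$ by $-1$, $0$ or $1$. The other steps have $\lambda=1$, so they also change $D$ by at most one. ∎

**Lemma 8.** *One can find in polynomial time two equilibria $(B,p,I)$ and $(B',p',I)$, possibly equal, with the same sets $I$, whose spare and total demands satisfy*
$$D\le m\le D'\qquad\text{and}\qquad s_i\le s_i'\le B-p(I_i)\quad\text{for all }i.$$

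*Proof.* Let $B_{\max}=mH+m+2$. With budget $1$, unit prices and empty sets form an equilibrium of total demand $0$. In any equilibrium with budget $B_{\max}$, we have $p(I_i)\le mH$, so total demand exceeds $m$.

*Step 1: cells.* In the space of pairs $(B,p)$, consider all hyperplanes
$$p_g=p_{g'},\qquad p_g=1,\qquad p_g=H,\qquad p_g=r_i,\qquad B=p(X)+t,$$
where $g\ne g'$, $X\subseteq M$ and $t\in\{0,\dots,B_{\max}\}$. A *cell* is a maximal set of points having the same sign ($<$, $=$ or $>$) for every one of these hyperplanes. Cells are used only in the analysis.

A cell that meets the box $[1,B_{\max}]\times[1,H]^M$ lies inside it, so its closure is a polytope. Each hyperplane has an integer equation in which the variables have coefficients of absolute value at most $H$. By Cramer's rule, the coordinates of the polytope's vertices have denominators at most
$$\Delta=(m+1)!\,H^{m+1}.$$

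Let $(B,p,I)$ be an equilibrium in the box, with spare demands $s_i$. Let $(\bar B,\bar p)$ lie in the closure of the cell of $(B,p)$. We claim that $(\bar B,\bar p,I)$ is an equilibrium, and that its spare demands $\bar s_i$ satisfy
$$\bar s_i\le s_i\le\bar B-\bar p(I_i).\tag{5}$$

Throughout the cell, the order of the prices is constant. So are the cheapest sets, the numbers $\ell_i,h_i,s_i$, and the set of goods of price $1$. At a limit point, cheapest sets remain cheapest and prices equal to $1$ remain so. Moreover, $\ell_i$ can only decrease, since it is defined by strict inequalities, and $h_i$ can only increase. So demanded sets remain demanded, and (E1)–(E3) persist. Finally, (4) gives $s_i\le\bar B-\bar p(I_i)\le s_i+1$ in the limit, which implies (5).

*Step 2: bisection.* Using Lemma 5, bisect $[1,B_{\max}]$. Maintain budgets $B_L<B_R$, an equilibrium $(B_L,p^L,I^L)$ with total demand at most $m$, and an equilibrium $(B_R,p^R,I^R)$ with total demand greater than $m$. This does not require total demand to be monotone. After polynomially many steps, $B_R-B_L<\Delta^{-2}$.

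The interval $[B_L,B_R]$ now contains at most one fraction with denominator at most $\Delta$. Let $B^*$ be that fraction if it exists, and let $B^*=B_L$ otherwise. Continued fractions find $B^*$ in polynomial time. Compute the equilibrium prices $p^*$ for $B^*$ by Lemma 5.

Consider the closure of the cell of either maintained equilibrium. Its projection onto the budget axis is a closed interval that meets $[B_L,B_R]$ and has endpoints of denominator at most $\Delta$. This projection contains $B^*$, since otherwise it would have an endpoint in $[B_L,B_R]$ different from $B^*$.

By Step 1 and Lemma 6, both closures contain the point $(B^*,p^*)$. Hence $(B^*,p^*,I^L)$ and $(B^*,p^*,I^R)$ are both equilibria. By (5), the first has total demand at most $m$.

*Step 3: conclusion.* If $(B^*,p^*,I^R)$ has total demand at least $m$, Lemma 7 gives an equilibrium with total demand exactly $m$. Return two copies of it. Otherwise return $(B^*,p^*,I^R)$ and $(B_R,p^R,I^R)$. The inequalities for spare demands follow from (4) in the first case and from (5) in the second. ∎

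## 5. Fairness and efficiency

The last lemma relates prices to values.

**Lemma 9.** *Let $(B,p,I)$ be an equilibrium, let $i$ be an agent, and let $t$ be an integer with $0\le t\le s_i$. Put*
$$w=r_i|I_i|+t,\qquad e=p(I_i)+t.$$
*Every $X\subseteq M$ satisfies at least one of the following:*

(a) $v_i(X)-w\le p(X)-e$;

(b) $p(X)\ge B$ *and* $p(X)>e$.

*Proof.* Let $k=|I_i|$, $k'=\rho_i(X)$ and $t'=|X|-k'$. Then
$$v_i(X)=r_ik'+t',\qquad p(X)\ge c_i(k')+t'.$$
So (a) holds whenever $c_i(k')-c_i(k)\ge r_i(k'-k)$. This inequality is true if $k'\le k$, because $q_i(1),\dots,q_i(k)\le r_i$. It is also true if $k'>k$ and $q_i(k+1)\ge r_i$.

In the remaining case, $k'>k$ and $q_i(k+1)<r_i$. Since $k+1>\ell_i$, we get
$$p(X)\ge c_i(k+1)\ge B.$$
If $t=0$, then $e=c_i(k)<c_i(k+1)$. If $t\ge1$, then $e<B$ by (4). In both cases (b) holds. ∎

### Proof of Theorem 1

Take the two equilibria from Lemma 8. By (4), $s_i'\in\{s_i,s_i+1\}$ for every $i$. Since $D\le m\le D'$, we can choose $t_i\in\{s_i,s_i'\}$ so that
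$$\sum_i\bigl(|I_i|+t_i\bigr)=m.$$
Distribute the goods outside $\bigcup_i I_i$ arbitrarily, giving $t_i$ of them to agent $i$. Let $A_i$ consist of these goods together with $I_i$. This takes polynomial time.

The distributed goods have price $1$ in both equilibria. Therefore
$$p(A_i)=p(I_i)+t_i\le B,\qquad p'(A_i)=p'(I_i)+t_i\le B'.$$
Also, $v_i(A_i)\ge w_i:=r_i|I_i|+t_i$.

**Pareto optimality.** Since $t_i\le s_i'$ for all $i$, Lemma 9 applies to every agent in the second equilibrium. Under either of its alternatives, $v_i(X)\ge w_i$ implies $p'(X)\ge p'(A_i)$, and $v_i(X)>w_i$ implies $p'(X)>p'(A_i)$. The bundles of a Pareto improvement would therefore have total price greater than $p'(M)$, which is impossible.

**Prices for a fixed agent.** Fix $i$. In at least one of the two equilibria, her spare demand equals $t_i$. Write $\hat B,\hat p$ for the budget and prices of that equilibrium, and put $e=\hat p(A_i)$. Then
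$$\hat B-1\le e\le\hat B,\qquad\hat p(A_j)\le\hat B\quad\text{for all }j.$$
For the two fairness claims we apply Lemma 9 in this equilibrium, with $t=t_i$.

**EFX.** Let $X=A_j\setminus\{g\}$ with $g\in A_j$. Every good costs at least $1$, so
$$\hat p(X)\le\hat B-1\le e.$$
Alternative (b) fails, and (a) gives $v_i(X)\le w_i\le v_i(A_i)$.

**Groupwise shares.** Let $G\ni i$ have $k$ members. Partition $A_G$ into $k$ parts in any way, and let $X$ be a part of least price. Then
$$\hat p(X)\le\frac{e+(k-1)\hat B}{k}.$$
Alternative (b) would make $\hat p(X)$ strictly larger than this average. So (a) holds, and
$$v_i(X)-v_i(A_i)\le\hat p(X)-e\le\frac{k-1}{k}(\hat B-e)<1.$$
Undoing the normalization gives conclusion 3.

If $a_i/b_i$ is an integer, all values of $v_i$ are multiples of $b_i$. The strict inequality in conclusion 3 then gives $v_i(A_i)\ge\mu_i(A_G,|G|)$. ∎

### Proof of Theorem 2

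Here $v_i=\rho_i$. Add $nm$ dummy goods that are loops in every matroid. The enlarged set $M'$ has $m'=(n+1)m$ goods. Apply the construction above to
$$v_i'(X)=|X|+m'\rho_i(X).$$
Every ratio is the integer $m'+1$, so the resulting allocation $A$ is EFX and GMMS for $v'$.

If $\rho_i(X)>\rho_i(Y)$, then $X\ne\emptyset$, and hence $v_i'(X)>v_i'(Y)$. So any violation of EFX or GMMS for the rank functions would also be a violation for $v'$. Thus $A$ has both properties for the rank functions. Deleting the dummy goods changes no rank and preserves both properties.

For welfare, let $(B,p,I)$ be the first equilibrium used to construct $A$. Since $nB\ge p(M')\ge m'$, we have $B>m$. For every $t\le\rho_i(E_1)$, we have $q_i(t)=1<r_i$ and $c_i(t)=t\le m<B$. Hence $\ell_i\ge\rho_i(E_1)$, and so $|I_i\cap E_1|=\rho_i(E_1)$. Together with (E2), this gives
$$\sum_i\rho_i(A_i)\ge\sum_i|I_i|=|M'\setminus E_1|+\sum_i\rho_i(E_1).$$
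No allocation $Y$ has larger welfare, because $\rho_i(Y_i)\le|Y_i\setminus E_1|+\rho_i(E_1)$ for each $i$. ∎

## 6. Limits of the results

**Proposition 10.** *There is an instance with two bivalued submodular agents, four goods and $b_1=0<b_2$ in which no allocation is both EFX and PO.*

*Proof.* Let $M=\{x\}\cup Y$ with $|Y|=3$. Agent 1 has the matroid rank valuation
$$v_1(X)=\mathbf 1[x\in X]+\mathbf 1[X\cap Y\ne\emptyset].$$
Agent 2 is additive, with value $3$ for $x$ and $1$ for each good of $Y$.

In a PO allocation, agent 1 receives $\emptyset$, $\{y\}$ or $\{x,y\}$ for some $y\in Y$. These are the bundles that give her utility $0$, $1$ or $2$ at the least loss to agent 2.

In the first two cases, agent 1 still values agent 2's bundle at $2$ after one good of $Y$ is removed. In the third case, agent 2 has utility $2$ but values $\{x\}$ at $3$. So EFX fails in every case. ∎

Two questions are not settled here. The first is whether exact MMS or GMMS allocations exist for bivalued submodular valuations with non-integer ratios; Theorem 1 loses less than $b_i$. The second is whether EFX and PO are compatible for *additive* personalized bivalued instances in which some, but not all, of the $b_i$ are zero.
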